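\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Rt}{\tilde R}
\begin{document}

\title{A TeV leptoquark and a stable proton: neutrino masses and unification
in the light of the $R_{D^{(*)}}$ anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar leptoquark $(3,1,-1/3)$ at the TeV scale can explain the $R_{D^{(*)}}$
anomaly, and it has been suggested that it may also lead to radiative neutrino
masses and gauge coupling unification. The obstacle is proton decay. We show
that no unbroken symmetry of a four dimensional SU(5), SO(10) or E$_6$ theory can
allow its leptoquark couplings and forbid its diquark couplings. We then present
a renormalizable trinified theory, with one gauge coupling, in which the
leptoquark is light and the proton is exactly stable. Neutrino masses arise at one
loop, all fermion masses and mixings can be reproduced in closed form, and the
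gauge couplings unify at two loops at $1.3\times10^{14}$ GeV. The couplings needed
for $R_{D^{(*)}}$ stay perturbative up to that scale. The symmetry that protects
the proton also implies a QCD axion, with anomaly ratio $-4/3$ in place of the
usual unified value $8/3$.
\end{abstract}

\maketitle

\section{Introduction}

The measured ratios $R_D$ and $R_{D^*}$ exceed their standard model (SM) values
by more than three standard deviations \cite{Iguro}. Among the minimal scalar
leptoquark explanations, only $\phi\sim(3,1,-1/3)$ \cite{BauerNeubert} is found to
be fully viable \cite{Becirevic}. In two component notation its couplings are
\begin{equation}
-{\cal L}\ni \lambda_L^{ij}\,Q_iL_j\,\phi^*+\lambda_R^{ij}\,u^c_ie^c_j\,\phi+{\rm h.c.}
\label{LQ}
\end{equation}
The SM gauge group also allows the diquark couplings $QQ\phi$ and
$u^cd^c\phi^*$, which would make the proton decay rapidly.

Popov and White \cite{PW} asked whether this leptoquark can also account for
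neutrino masses and gauge coupling unification. They added vectorlike quarks
$(3,2,-5/6)$ to obtain a one loop neutrino mass (see also \cite{Cai}), reported
approximate one loop unification, and removed the diquark couplings with a low
energy parity. They did not construct a unified theory. Moreover, this particle
content does not in fact unify \cite{Hagedorn}.

Later work has placed light leptoquarks in unified groups. In the SO(10) models
of Refs.~\cite{Aydemir,Gao}, suppressing the diquark couplings takes additional
assumptions. The closest work to ours is that of Dor\v{s}ner, Matkovi\'c and Saad
\cite{DMS}, who obtain a light $\phi$, one loop neutrino masses and unification in
non-renormalizable SU(5). There the diquark couplings must cancel between
different operators to a precision of $M_\phi/10^{12}$ GeV. As those authors
stress, the cancellation is not enforced by a symmetry and is not preserved by
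the running. Gauge mediated proton decay has to be suppressed separately.

Here we remove the need for any such cancellation. We first show that a symmetry
cannot do this in the usual simple groups. We then turn to trinification,
$SU(3)^3\rtimes Z_3$ \cite{Glashow,BHP,Sayre}, where it is known that baryon number
can be conserved \cite{DvaliShafi,Camargo}. We construct a renormalizable theory
in which
\begin{itemize}
\item $\phi$ is the only leptoquark at the TeV scale and has the couplings needed
for $R_{D^{(*)}}$;
\item the proton is stable to all orders and in the presence of instantons;
\item a softly broken $Z_4$ forbids the tree level seesaw, and an arbitrary
Majorana mass matrix arises at one loop;
\item the gauge couplings unify at two loops without large threshold corrections.
\end{itemize}
To our knowledge no earlier unified theory has the first two properties together.
We also show that exact baryon number in any such trinified theory requires an
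axion and fixes its anomaly ratio.

Section \ref{sec:nu} gives the no-go result, the model and the neutrino masses.
Section \ref{sec:gut} treats unification and the axion, and section \ref{sec:vac}
constructs the vacuum. Flavour is discussed in section \ref{sec:flav}, and we
conclude in section \ref{sec:end}. All numbers follow from the closed form
expressions in the text.

\section{A Unified Extension of the Leptoquark Model for Neutrino Mass Generation}
\label{sec:nu}

\subsection{The obstruction in SU(5), SO(10) and E$_6$}

Consider a four dimensional theory whose gauge group contains the Georgi--Glashow
SU(5) and whose adjoint contains $(3,2,-5/6)$ exactly once. This includes SU(5),
SO(10) and E$_6$, with arbitrary representations and operators. Let $s$ be an
internal symmetry that commutes with the SM gauge group and is unbroken above the
weak scale. Suppose that there is one light Higgs doublet and one light $\phi$,
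and that all SM-charged fermions beyond the three families are massive before
electroweak breaking.

\emph{If $s$ allows an entry of $\lambda_L$, it allows every $u^cd^c\phi^*$
coupling. If it allows an entry of $\lambda_R$, it allows every $QQ\phi$ coupling.}

The proof adapts an argument familiar from doublet-triplet splitting
\cite{Witten,FRV}; see also \cite{GRS}. By Schur's lemma $s$ multiplies the
$(3,2,-5/6)$ gauge bosons by a phase. Composing $s$ with a hypercharge rotation
removes this phase and changes no selection rule. Then $s$ commutes with SU(5), so
the left handed fermions with eigenvalue $z$ form an SU(5) representation $W_z$.

Massive fermions cancel in the character of $W_z-\overline{W_{z^*}}$, which
leaves the three families and possibly singlets. This character is invariant under
the Weyl group of SU(5). The weights of $(Q,u^c,e^c)$ form one Weyl orbit, those
of $(d^c,L)$ a second, and their conjugates two more. Hence each $z$ occurs equally
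often among the $Q$, the $u^c$ and the $e^c$, and equally often among the $d^c$
and the $L$.

On the quark doublets $s$ commutes with $Y_u^\dagger Y_u$ and $Y_d^\dagger Y_d$.
The quark masses are nondegenerate and the CKM matrix has no zero entry, so $s$ is
a single phase there. Since $Y_d$ is invertible, it is also a single phase on the
$d^c$. Therefore $QL$ transforms like $u^cd^c$ and $u^ce^c$ transforms like $QQ$,
for all flavours. This proves the claim.

\subsection{Particle content and proton stability}

Take the gauge group $SU(3)_C\times SU(3)_L\times SU(3)_R$, with elements
$(U_1,U_2,U_3)$. A multiplet $X$ is a triple of $3\times3$ matrices with
$X_k\to U_kX_kU_{k+1}^\dagger$, where $k$ is taken modulo 3. The $Z_3$ symmetry
$k\to k+1$ makes the three gauge couplings equal. Hypercharge is generated by
${\rm diag}(-\frac16,-\frac16,\frac13)_L+{\rm diag}(\frac13,-\frac23,\frac13)_R$.
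A family of fermions is
\begin{equation}
\psi_1=(Q\ \ D),\quad
\psi_2=\begin{pmatrix}L&E^c&E\\ N&e^c&N'\end{pmatrix},\quad
\psi_3=\begin{pmatrix}d^c\\u^c\\D^c\end{pmatrix},
\end{equation}
where $Q,L,E,E^c$ are doublets. We label each component of a scalar multiplet by
the fermion in the same position. For example, $X_D$ is a $(3,1,-1/3)$. We write
$\|X_k\|^2=\Tr X_k^\dagger X_k$, $|X|^2=\sum_k\|X_k\|^2$ and
$(X\times Y)^r{}_a=\epsilon_{abc}\epsilon^{rst}X^b{}_sY^c{}_t$.

\begin{table}
\begin{tabular}{|l|c|c|c|}
\hline
Field & Type & $U(1)^2$ & $Z_4$\\ \hline
$\psi^i$ & fermion multiplet & $t_k$ & $-i$\\
$\chi^i$ & fermion singlet & $1$ & $-i$\\
$\chi'^i$ & fermion singlet & $1$ & $i$\\
$\Sigma,\ \Phi^u,\ \Phi^d,\ \Phi^\nu$ & scalar multiplet & $t_k$ & $-1$\\
$\Sigma'$ & scalar multiplet & $t_k$ & $1$\\
$\Theta$ & scalar multiplet & $t_k^{-2}$ & $-1$\\
$\Theta'$ & scalar multiplet & $t_k^{-2}$ & $1$\\ \hline
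\end{tabular}
\caption{\raggedright Particle content, with three families. The third column is
the phase acquired by the $k$th matrix, where $t_1t_2t_3=1$.}
\label{tab:fields}
\end{table}

Table \ref{tab:fields} lists the fields. We impose baryon number $B$, with charges
$(\frac13,0,-\frac13)$ on $(\psi_1,\psi_2,\psi_3)$. Together with its $Z_3$ images
it generates the $U(1)^2$ in the table, which appears as an accidental symmetry in
Ref.~\cite{Camargo}. The Yukawa couplings are
\begin{align}
-{\cal L}_Y=\sum_k\Big\{&\sum_{X=\Sigma,\Phi^u,\Phi^d,\Phi^\nu}
g^X_{ij}\,\Tr(\psi^i_k\psi^j_{k+1}X_{k+2})\nonumber\\
&+\tfrac12h_{ij}\Tr[\Theta_k(\psi^i_k\times\psi^j_k)]
+f_{ij}\chi^i\,\Tr(\Sigma_k^\dagger\psi^j_k)\nonumber\\
&+f'_{ij}\chi'^i\,\Tr(\Sigma_k'^\dagger\psi_k^j)\Big\}+{\rm h.c.}
\label{Yuk}
\end{align}
We abbreviate $g^{\Phi^a}$ to $g^a$. The $Z_4$ is broken softly by
\begin{equation}
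V_{\rm soft}=\kappa_0\sum_k\Tr(\Phi^\nu_k\Phi^d_{k+1}\Phi^d_{k+2})+{\rm h.c.}
\label{soft}
\end{equation}
Allowed couplings that we do not display are set to zero at the unification scale
$M_U$. This keeps the formulae simple, and no symmetry statement depends on it.

Only matrices with $k=2$ acquire vacuum expectation values (VEVs). These have
$B=0$, so $B$ is unbroken. A colour instanton conserves $B$, and an $SU(3)_L$ or
$SU(3)_R$ instanton changes it by $\pm3\times3\times\frac13=\pm3$. Thus $B$ is
exactly conserved modulo 3. All new particles carrying $B$ are heavy, so
\emph{the proton is stable}. The diquark couplings sit in the $h$ term, and $B$
forbids the coloured parts of $\Theta$ from mixing with the leptoquarks.

\subsection{Light fields and charged fermion masses}

In section \ref{sec:vac} we construct a potential whose minimum has
$\langle\Sigma_{N'}\rangle=\langle\Sigma'_N\rangle=v$. This breaks the gauge group
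to that of the SM. The scalars left below $M_U$ are
\begin{align}
\phi&=c_\phi\Phi^d_D+s_\phi(\Phi^d_{d^c})^*,&
\Rt&=\Phi^\nu_Q,\nonumber\\
H_u&=c_u\Phi^u_{E^c}+s_u\,i\tau_2\Theta_E^*,&
\sigma&=c_\sigma\Theta_N+s_\sigma\Theta'_{N'},\nonumber\\
H_d&=s_d\Phi^d_L+c_d\,i\tau_2\Theta'^{*}_{E^c},&&
\label{light}
\end{align}
where $s_x,c_x$ are the sines and cosines of four free angles. The singlet
$\sigma$ then takes a VEV $w\ll v$. The SM Higgs doublet $H$ has overlaps
$\sin\beta$ with $H_u$ and $\cos\beta$ with $H_d^*$, and the orthogonal doublet
$H'$ is heavy. The field $\Rt\sim(3,2,1/6)$ has the coupling
$\tilde\lambda^{ij}d^c_iL_j\Rt$.

The fermions $D,N,N',\chi,\chi'$ obtain masses of order $M_U$. Expanding
Eq.~(\ref{Yuk}) gives, up to signs,
\begin{align}
Y_u&=c_u\sin\beta\,g^u,&\lambda_L&=s_\phi\,g^d,&{\cal M}_D&=v\,g^\Sigma,\nonumber\\
Y_d&=s_d\cos\beta\,g^d,&\lambda_R&=c_\phi\,g^{dT},&{\cal M}_E&=c_\sigma w\,h,\nonumber\\
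Y_e&=s_u\sin\beta\,h,&\tilde\lambda&=g^{\nu T}.&&
\label{match}
\end{align}
In terms of the running SM parameters at $M_U$, choose
\begin{gather}
g^d=\frac{{\rm diag}(y_d,y_s,y_b)}{s_d\cos\beta},\qquad
h=\frac{{\rm diag}(y_e,y_\mu,y_\tau)}{s_u\sin\beta},\nonumber\\
g^u=\frac{P\,{\rm diag}(y_u,y_c,y_t)\,V_{\rm CKM}}{c_u\sin\beta},
\end{gather}
where $P$ exchanges the second and third rows, with a sign of our choice. This
reproduces all charged fermion masses and the CKM matrix. In the mass basis, with
$Q$ aligned to the down quarks,
\begin{equation}
\lambda_L\propto\begin{pmatrix}y_d&0&0\\0&y_s&0\\0&0&y_b\end{pmatrix},\qquad
\lambda_R\propto\begin{pmatrix}y_d&0&0\\0&0&\pm y_b\\0&y_s&0\end{pmatrix}.
\label{texture}
\end{equation}
The two normalizations are set independently by $s_d$ and $s_\phi$. The large
entries are $\lambda_L^{b\tau}$ and $\lambda_R^{c\tau}$, which are the two that
$R_{D^{(*)}}$ requires \cite{Becirevic}. Our benchmark is
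\begin{gather}
M_\phi=1.8\ {\rm TeV},\qquad
|\lambda_L^{b\tau}|=|\lambda_R^{c\tau}|=0.75\ \ {\rm at}\ M_\phi,\nonumber\\
M_{\Rt}=100\ {\rm TeV},\qquad M_{H'}=10^{10}\ {\rm GeV},\qquad\tan\beta=3 .
\label{bench}
\end{gather}

\subsection{One loop Majorana neutrino mass}

Combine the generator of $Z_4$ with the element $(t_1,t_2,t_3)=(-i,-1,-i)$ and the
gauge transformation $U_2=U_3={\rm diag}(-1,-1,1)$. From Table \ref{tab:fields},
the product acts as
\begin{align}
1&:\ Q,\ u^c,\ d^c,\ \Sigma_{N'},\ \Sigma'_N,\ \sigma,\ H_u,\ H_d,\nonumber\\
i&:\ L,\ E^c,\ N',\ \chi',\ \phi,\nonumber\\
-i&:\ e^c,\ E,\ N,\ \chi,\ \Rt,\nonumber\\
-1&:\ D,\ D^c .
\end{align}
It preserves every VEV, and on the SM fields it is lepton number modulo 4. The
operator $LLHH$ is odd under it. For $\kappa_0=0$ the neutrinos are therefore
massless to all orders in perturbation theory, despite the heavy singlets. Each
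vertex in Eq.~(\ref{soft}) has two coloured legs, so it cannot enter a tree
diagram whose external legs are colourless. The neutrino mass thus begins at one
loop.

Below the masses of $E$ and $H'$, the only renormalizable operator that conserves
$B$ and is odd under this symmetry is $\kappa\,\phi\,\Rt^\dagger H$. At tree level
$|\kappa|=|\kappa_0s_\phi s_d\cos\beta|$. It mixes $\phi$ with $\Rt^{-1/3}$, and a
down quark loop gives the known result \cite{Chua,Mahanta,DFK}
\begin{gather}
m_\nu=K\,\big(\lambda_L^T\hat m_d\tilde\lambda+\tilde\lambda^T\hat m_d\lambda_L\big),
\nonumber\\
K=\frac{3\kappa\langle H\rangle}{16\pi^2(M_{\Rt}^2-M_\phi^2)}
\ln\frac{M_{\Rt}^2}{M_\phi^2},
\end{gather}
up to an overall phase. Here $\hat m_d={\rm diag}(m_d,m_s,m_b)$ and
$\langle H\rangle=174$ GeV. Put $\Delta_i=\lambda_L^{ii}m_{d_i}>0$. For any complex
symmetric matrix $m$, the choice
\begin{equation}
\tilde\lambda^{ij}=\frac{m_{ij}}{K(\Delta_i+\Delta_j)}
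\label{inverse}
\end{equation}
gives $m_\nu=m$. Since $g^\nu$ enters nothing else in Eq.~(\ref{match}), either
mass ordering and any mixing angles and phases can be obtained.

For the benchmark with $\kappa=3$ TeV we have $K=8\times10^{-6}$ and
$\Delta_i\approx(2\times10^{-6},\,7\times10^{-4},\,1.8)$ GeV. A normally ordered
spectrum with $|m_{ee}|=3$ meV and other entries below 30 meV needs
$|\tilde\lambda^{11}|\approx0.1$. All other entries of $\tilde\lambda$ are then
below about $5\times10^{-3}$.

Lepton number violation among the heavy fields is suppressed by
$\kappa_0/M_U<10^{-8}$. By power counting it contributes at most about
$(\kappa_0/M_U)\langle H\rangle^2/(16\pi^2M_{E_1})\sim10^{-5}$ eV, with the mass
$M_{E_1}$ found below.

\section{Gauge Coupling Unification}
\label{sec:gut}

We write $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$ at one loop and take
$\alpha_i^{-1}(M_Z)=(59.02,\,29.58,\,8.47)$. Table \ref{tab:beta} gives the
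coefficients.

We begin with the model of Ref.~\cite{PW}. One loop unification requires
$F=(b_2-b_3)-0.717\,(b_1-b_2)$ to average to zero in $\ln\mu$. The SM contributes
$-1.38$ to $F$ and $\phi$ contributes $-0.21$. A vectorlike $(3,2,-5/6)$ has
\begin{equation}
\Delta b_1=\tfrac43\cdot\tfrac35\cdot6\cdot\big(\tfrac56\big)^2=\tfrac{10}3,\quad
\Delta b_2=2,\quad\Delta b_3=\tfrac43,
\end{equation}
and contributes $-0.29$. All three are negative, so no choice of masses or
multiplicities unifies, in agreement with Ref.~\cite{Hagedorn}. The opposite
conclusion in Ref.~\cite{PW} comes from using $|\Delta b_1|=5/6$.

\begin{table}
\begin{tabular}{|l|c|c|c|}
\hline
Field & $(b_1,b_2,b_3)$ & $p$ & $q$\\ \hline
SM & $(41/10,-19/6,-7)$ & $44$ & $23$\\
scalar $(3,1,-1/3)$ & $(1/15,0,1/6)$ & $0$ & $-1$\\
scalar $(3,2,1/6)$ & $(1/30,1/2,1/3)$ & $-2$ & $1$\\
scalar $(1,2,1/2)$ & $(1/10,1/6,0)$ & $0$ & $1$\\
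scalar $(3,1,2/3)$ & $(4/15,0,1/6)$ & $1$ & $-1$\\
scalar $(1,1,1)$ & $(1/5,0,0)$ & $1$ & $0$\\
$E+E^c$ & $(2/5,2/3,0)$ & $0$ & $4$\\
$D+D^c$ & $(4/15,0,2/3)$ & $0$ & $-4$\\
massive vector $(1,2,1/2)$ & $(-21/10,-7/2,0)$ & $0$ & $-21$\\ \hline
\end{tabular}
\caption{\raggedright One loop coefficients, with $p=5b_1-3b_2-2b_3$ and
$q=6(b_2-b_3)$.}
\label{tab:beta}
\end{table}

In our model the three doublets $E$ are far lighter than their coloured partners
$D$, because their mass is proportional to $w$. Extra doublets are known to give
unification near $10^{14}$ GeV \cite{Willenbrock}, and with a stable proton this
scale is acceptable.

Define $M_U=g_Uv/\sqrt2$, the mass of the heavy charged isosinglet gauge bosons.
The heavy gauge doublet couples to both VEVs and has mass $\sqrt2M_U$. With
$\ell_X=\ln(M_U/M_X)$ and $\ell_{\rm SM}=t=\ln(M_U/M_Z)$, unification means
\begin{equation}
a_i\equiv\alpha_i^{-1}(M_Z)-\epsilon_i+\frac{c_i}{12\pi}
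=\alpha_U^{-1}+\frac1{2\pi}\sum_Xb_i^X\ell_X .
\label{unif}
\end{equation}
Here $c_i=(3,1,0)$ are the $\overline{\rm MS}$ matching constants \cite{Hall} and
$\epsilon_i$ is the two loop term.

Let $M_E$ and $M_D$ be the geometric mean masses of the $E$ and $D$ fermions, and
give the superheavy scalars a common mass $M_0$. A complete multiplet has $p=q=0$.
Removing the fields in Eq.~(\ref{light}), one eaten doublet and two eaten charged
singlets leaves $(p,q)=(0,-3)$ for these scalars. Eliminating $\alpha_U$ gives
\begin{align}
2\pi(5a_1-3a_2-2a_3)&=44t-2\ell_{\Rt},\label{eq1}\\
12\pi(a_2-a_3)&=23t-\ell_\phi+\ell_{\Rt}+\ell_{H'}+12\ell_E\nonumber\\
&\quad-12\ell_D-3\ell_0+\tfrac{21}2\ln2 .\label{eq2}
\end{align}
The first equation fixes $M_U$ and the second fixes $M_E$.

The gauge part of the two loop term is
\begin{equation}
\epsilon_i=\frac1{8\pi^2}\sum_{X,j}b^X_{ij}J_j(M_X),\quad
J_j(M)=\int_M^{M_U}\!\alpha_j\,d\ln\mu ,
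\end{equation}
where one loop running suffices in $J_j$. The coefficients are \cite{MV}
\begin{equation}
b^{\rm SM}_{ij}=\begin{pmatrix}199/50&27/10&44/5\\9/10&35/6&12\\11/10&9/2&-26
\end{pmatrix}.
\end{equation}
A complex scalar adds $T_i[\frac23C(G_i)\delta_{ij}+4C_j]$ and a Weyl fermion adds
$T_i[\frac{10}3C(G_i)\delta_{ij}+2C_j]$. Here $T_i$ is the Dynkin index summed over
all components and $C_j$ is the Casimir.

Table \ref{tab:J} gives the integrals for the benchmark, evaluated on the solution
found below. The individual $E$ masses are taken in the ratios $m_e:m_\mu:m_\tau$,
following Eq.~(\ref{match}). We obtain
\begin{equation}
8\pi^2\epsilon_i=(19.7,\,39.2,\,-20.5),\quad a_i=(58.85,\,29.11,\,8.73).
\end{equation}

\begin{table}
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$ & $\ln(M_X/M_Z)$ & $J_1$ & $J_2$ & $J_3$\\ \hline
SM & 0 & 0.575 & 0.796 & 1.410\\
$\phi$ & 2.98 & 0.524 & 0.698 & 1.113\\
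$\Rt$ & 7.00 & 0.452 & 0.573 & 0.824\\
$E_1$ & 14.2 & 0.314 & 0.365 & --\\
$H'$ & 18.5 & 0.224 & 0.248 & --\\
$E_2$ & 19.5 & 0.201 & 0.220 & --\\
$E_3$ & 22.4 & 0.138 & 0.146 & --\\ \hline
\end{tabular}
\caption{\raggedright Integrals for the two loop term, with $t=28.0$. Colourless
fields do not need $J_3$.}
\label{tab:J}
\end{table}

The left sides of Eqs.~(\ref{eq1}) and (\ref{eq2}) are then $1190.4$ and $768.3$.
For $\ell_D=\ell_0=0$ the solution is $t=28.01$, $\ell_E=9.28$ and
$\alpha_U^{-1}=38.2$. Keeping the one loop dependence on the other masses,
\begin{align}
M_U&=1.3\times10^{14}\,{\rm GeV}\,\Big(\frac{100\,{\rm TeV}}{M_{\Rt}}\Big)^{1/21},\\
M_E&=1.2\times10^{10}\,{\rm GeV}\,\frac{M_D}{M_U}\Big(\frac{M_0}{M_U}\Big)^{1/4}
\Big(\frac{100\,{\rm TeV}}{M_{\Rt}}\Big)^{19/84}\nonumber\\
&\qquad\times\Big(\frac{M_\phi}{1.8\,{\rm TeV}}\,
\frac{10^{10}\,{\rm GeV}}{M_{H'}}\Big)^{1/12}.
\label{ME}
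\end{align}
The three doublets lie near $1\times10^8$, $3\times10^{10}$ and $5\times10^{11}$ GeV.

The solution is insensitive to the superheavy scalar spectrum. Shifting $\ell_X$
for one scalar changes $\ln M_E$ by $(q/12-p/14)\,\delta\ell_X$. A factor of ten in
any one scalar mass therefore moves $M_E$ by less than a factor of $1.7$.

We next check that the leptoquark couplings remain perturbative. Let
$x=|\lambda_L^{b\tau}|^2$, $z=|\lambda_R^{c\tau}|^2$ and $\tau=\ln(\mu/M_\phi)$.
Dropping the small Yukawa couplings, the one loop equations are \cite{MV}
\begin{align}
8\pi^2\,dx/d\tau&=x\big(4x+z+\tfrac12y_t^2-4g_3^2-\tfrac92g_2^2-\tfrac12g_1^2\big),
\nonumber\\
8\pi^2\,dz/d\tau&=z\big(2x+3z-4g_3^2-\tfrac{13}5g_1^2\big).
\end{align}
Since $y_t^2<1<9g_2^2$, the quantity $u=1/\max(x,z)$ obeys
$8\pi^2du/d\tau\ge4g_3^2u-5$. We also have $\alpha_3^{-1}\le11.8\rho$, where
$\rho=1+7\tau/(2\pi\cdot11.8)$. Thus $du/d\rho\ge4u/(7\rho)-0.671$. Integrating
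from $u=1/0.75^2$ at $\rho=1$ gives
\begin{equation}
u\ge3.343\,\rho^{4/7}-1.565\,\rho .
\end{equation}
The right side is concave and equals $1.42$ at $M_U$, where $\rho=3.36$. Hence
$x,z<0.71$ at all scales up to $M_U$.

This bound also controls the Yukawa part of the two loop term,
\begin{gather}
\delta\epsilon_i=-\frac1{32\pi^3}\int{\cal Y}_i\,d\ln\mu,\nonumber\\
{\cal Y}=y_t^2\big(\tfrac{17}{10},\tfrac32,2\big)+x\,(1,3,1)
+z\big(\tfrac{13}5,0,\tfrac12\big).
\end{gather}
The integrals of $x$ and $z$ are below $17.8$, and that of $y_t^2$ is below $28$.
By Eqs.~(\ref{eq1}) and (\ref{eq2}), these terms change $M_U$ by less than $4\%$
and $M_E$ by less than $20\%$.

Finally we turn to the meaning of the scale $w$. The following statement does not
depend on our choice of fields.

\emph{Consider a $Z_3$ symmetric trinified theory with the standard hypercharge, in
which baryon number is an unbroken symmetry of the Lagrangian and all SM-charged
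fermions beyond the three families are massive before electroweak breaking. Then
the theory has a spontaneously broken Peccei--Quinn symmetry \cite{PQ}, whose
electromagnetic and colour anomalies satisfy ${\cal E}/{\cal N}=-4/3$.}

To see this, note that a continuous symmetry acts on a semisimple gauge algebra by
inner derivations. So $B$ is the sum of a gauge generator and a charge $X$ that
commutes with the three $SU(3)$ factors. Gauge anomalies cancel, so $B$ and $X$ have
the same mixed anomalies. Let $(A_C,A_L,A_R)$ be those of $X$, normalized so that a
triplet of unit charge contributes $1/2$. Electric charge is the sum of
${\rm diag}(\frac13,-\frac23,\frac13)$ in $SU(3)_L$ and the same matrix in
$SU(3)_R$. This matrix has squared trace $2/3$, so
\begin{equation}
{\cal N}=A_C,\qquad{\cal E}=\tfrac43(A_L+A_R).
\end{equation}
Baryon number has ${\cal N}={\cal E}=0$ and $SU(2)_L$ anomaly $3/2$. Hence
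$(A_C,A_L,A_R)=\frac32(0,1,-1)$. Its two $Z_3$ images are also symmetries, with
anomalies $\frac32(1,-1,0)$ and $\frac32(-1,0,1)$. Both have ${\cal N}\ne0$ and
${\cal E}/{\cal N}=-4/3$. They must be spontaneously broken, since no quark is
massless. This proves the statement.

In our model the combination left unbroken by $v$ assigns charge $-1$ to $Q$, $+1$
to $L,E,E^c$, zero to the other fermions and $-2$ to $\sigma$. Directly,
${\cal N}=-3$ and ${\cal E}=-5+9=4$, as required. This symmetry is what keeps the
$E$ doublets light. Unification therefore constrains the axion scale, a connection
proposed in another setting in Ref.~\cite{Unificaxion}. For the benchmark,
\begin{equation}
f_a=\frac{\sqrt2\,w}3\approx\frac{2\times10^{11}\,{\rm GeV}}{c_\sigma h_{33}},\qquad
m_a\approx25\,c_\sigma h_{33}\ \mu{\rm eV},
\end{equation}
using $m_af_a=5.7\,\mu{\rm eV}\times10^{12}$ GeV \cite{Grilli}. Taking
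$c_\sigma h_{33}=1/3$ gives $m_a\approx8\,\mu$eV and $w\approx v/200$.

The photon coupling is proportional to ${\cal E}/{\cal N}-1.92$ \cite{Grilli}. At
fixed mass it is $4.4$ times larger than for the value $8/3$ of the usual simple
groups. That trinification can depart from $8/3$ was noted in Ref.~\cite{ANR}. Here
exact baryon number fixes the value.

\section{Vacuum Stability}
\label{sec:vac}

We now show that there is a renormalizable potential, with all the stated
symmetries, whose tree level global minimum gives the spectrum used above.

First consider $\Sigma$ and $\Sigma'$. With $n_k=\|\Sigma_k\|^2+\|\Sigma'_k\|^2$
and $\lambda_0>0$, take
\begin{align}
V_0/\lambda_0={}&(|\Sigma|^2-v^2)^2+(|\Sigma'|^2-v^2)^2\nonumber\\
&+\sum_k\Big[n_kn_{k+1}+\|\Sigma_k\times\Sigma_k\|^2+\|\Sigma'_k\times\Sigma'_k\|^2
\nonumber\\
&\qquad+\|\Sigma_k\times\Sigma'_k\|^2+\|\Sigma_k\Sigma_k'^\dagger\|^2\Big].
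\end{align}
At a zero of $V_0$ only one value of $k$ is occupied, say $k=2$. Both matrices have
rank one, so $\Sigma_2=v\,ab^\dagger$ and $\Sigma'_2=v\,a'b'^\dagger$ with unit
vectors. The last term gives $b\perp b'$, and the one before it then gives
$a\parallel a'$. A gauge transformation brings this to
$\Sigma_{N'}=\Sigma'_N=v$. The zero set ${\cal O}$ is therefore a single orbit of
$SU(3)^3\rtimes Z_3$.

The Hessian is positive transverse to ${\cal O}$. The term $n_kn_{k+1}$ gives mass
to all coloured components. Of the 36 real colourless components, the other terms
give mass to the following:
\begin{itemize}
\item $\Sigma_L,\Sigma_{E^c},\Sigma'_{E^c},\Sigma'_E$ (16 components);
\item one combination of $\Sigma_E$ and $\Sigma'_L$ (4);
\item $\Sigma_N+\Sigma'^*_{N'}$ and the two radial modes (4).
\end{itemize}
The remaining 12 are the Goldstone bosons of the 12 broken generators.

Next let $X$ be any of $\Phi^u,\Phi^d,\Phi^\nu,\Theta,\Theta'$. Consider the eleven
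invariants
\begin{gather}
\|\Sigma_2\|^2\|X_j\|^2\ (j=1,2,3),\quad\|X_1\Sigma_2\|^2,\quad\|\Sigma_2X_3\|^2,
\nonumber\\
\|\Sigma'_2X_3\|^2,\quad\|\Sigma_2^\dagger X_2\|^2,\quad\|X_2\Sigma_2^\dagger\|^2,
\quad\|X_2\Sigma_2'^\dagger\|^2,\nonumber\\
|\Tr\Sigma_2^\dagger X_2|^2,\quad|\Tr\Sigma_2'^\dagger X_2|^2,
\label{diag}
\end{gather}
each completed by its $Z_3$ images, which vanish in the vacuum. The first three give
a common mass to each $X_j$. The others give mass, in order, to $X_D$, $X_{D^c}$,
$X_{d^c}$, the last row of $X_2$, its last column, its first column, $X_{N'}$ and
$X_N$. The eleven SM multiplets in $X$ can thus be given independent masses.

We also include four mixing terms, with their images and conjugates:
\begin{align}
\Tr(\Phi^d_1\Sigma'_2\Phi^d_3)&\to v\,\Phi^d_D\Phi^d_{d^c},\nonumber\\
\Tr[\Sigma'_2(\Phi^u_2\times\Theta_2)]&\to
v\,(\Phi^u_{E^c}\Theta_E-\Phi^u_E\Theta_{E^c}),\nonumber\\
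\Tr[\Sigma_2(\Phi^d_2\times\Theta'_2)]&\to
v\,(\Phi^d_L\Theta'_{E^c}-\Phi^d_{E^c}\Theta'_L),\nonumber\\
\Tr(\Sigma_2'^\dagger\Theta_2)\,\Tr(\Theta_2'^\dagger\Sigma_2)&\to
v^2\,\Theta_N\Theta'^*_{N'} .
\label{mix}
\end{align}
All four respect $U(1)^2\times Z_4$, and they produce six disjoint $2\times2$ mass
blocks. In the first block of each line, choose the entries to give a positive
semidefinite matrix of rank one. Its null vector can point in any direction. Make
everything else positive definite. The sum of Eqs.~(\ref{diag}) and (\ref{mix}) is
then a quadratic form ${\cal Q}$ that is nonnegative on ${\cal O}$, and its kernel is
exactly Eq.~(\ref{light}).

To see that the minimum is global, let $r^2=\sum_X|X|^2$ and take
$V=V_0+{\cal Q}+\lambda r^4$. Let $d$ be the distance of $(\Sigma,\Sigma')$ from
${\cal O}$ and put $y=d(v+d)$. Then $V_0\ge cy^2$ for some $c>0$. This follows from
the Hessian at small $d$, from quartic growth at large $d$, and from compactness in
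between. The coefficients of ${\cal Q}$ are polynomials of degree at most two in
$(\Sigma,\Sigma')$, so ${\cal Q}\ge-Cyr^2$ for some $C$. Therefore
\begin{equation}
V\ge cy^2-Cyr^2+\lambda r^4 .
\label{ineq}
\end{equation}
For $4c\lambda>C^2$ this is positive unless $y=r=0$.

The lower scales are described by the effective potential of the light fields. Let
$\xi=(H_u,H_d,\phi,\Rt)$. The unbroken symmetries restrict its quartic part to
\begin{equation}
\lambda_\sigma|\sigma|^4+|\sigma|^2\sum_\xi c_\xi|\xi|^2+V'(\xi),
\end{equation}
and Eq.~(\ref{ineq}) gives $\lambda_\sigma>0$. Small shifts in Eq.~(\ref{diag}) give
independent masses to the five light fields. The invariant
$\sum_k\Tr[\Theta'_k(\Phi^u_k\times\Phi^d_k)]$ supplies the cubic term
$\sigma H_uH_d$. Choose these parameters so that the potential for $\sigma$ is
$\lambda_\sigma(|\sigma|^2-w^2)^2$ and, at $|\sigma|=w$, the fields $\phi,\Rt,H'$ have
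their benchmark masses while $H$ is massless.

The argument that gave Eq.~(\ref{ineq}) now applies again, with the circle
$|\sigma|=w$ in place of ${\cal O}$, provided $V'$ is large enough. We can increase
$V'$ alone by adding
\begin{equation}
\lambda'\Big[\Big(\sum_{a=u,d,\nu}|\Phi^a|^2\Big)^2
+\big(c_\sigma^2|\Theta'|^2-s_\sigma^2|\Theta|^2\big)^2\Big].
\end{equation}
On the light fields this is independent of $\sigma$ and positive for $\xi\ne0$. It
also dominates the negative quartic left by completing the square in $\Rt$ in
Eq.~(\ref{soft}). A small negative mass squared for $H$ then gives the electroweak
vacuum.

These inequalities are unchanged when the whole potential is rescaled, so they can
be met at weak coupling. Rescaling lowers $M_0$, on which Eq.~(\ref{ME}) depends only
weakly. We have not followed the running of the quartic couplings or matched them to
the Higgs mass. The portal $|H|^2|\phi|^2$ can keep the Higgs quartic positive, as
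studied in Refs.~\cite{PW,BM}.

\section{Leptoquarks and flavour anomalies}
\label{sec:flav}

We use the $b\to c\tau\nu$ operator basis of Ref.~\cite{Iguro}. Exchange of $\phi$
gives, at its mass,
\begin{align}
C_{S_L}=-4C_T&=\frac{|\lambda_L^{b\tau}\lambda_R^{c\tau}|}
{4\sqrt2G_F|V_{cb}|M_\phi^2}=0.064,\nonumber\\
C_{V_L}&=\frac{|\lambda_L^{b\tau}|^2}{4\sqrt2G_FM_\phi^2}=0.0026 .
\end{align}
Here $|V_{cb}|=0.041$, and the sign in Eq.~(\ref{texture}) is chosen to make
$C_{S_L}$ positive. Running from the TeV scale to $m_b$ acts as
$C_{S_L}\to1.752\,C_{S_L}-0.287\,C_T$ and $C_T\to0.842\,C_T-0.004\,C_{S_L}$
\cite{Running}. This gives $C_{S_L}=0.117$ and $C_T=-0.0138$. For real coefficients
and with $C_V=1+C_{V_L}$, Ref.~\cite{Iguro} finds
\begin{align}
R_D/R_D^{\rm SM}={}&C_V^2+1.01C_{S_L}^2+0.84C_T^2\nonumber\\
&+C_V(1.49C_{S_L}+1.08C_T),\nonumber\\
R_{D^*}/R_{D^*}^{\rm SM}={}&C_V^2+0.04C_{S_L}^2+16.0C_T^2\nonumber\\
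&-C_V(0.11C_{S_L}+5.17C_T).
\end{align}
For the benchmark these ratios are $1.179$ and $1.067$. With the HFLAV SM values
$0.298$ and $0.254$ quoted there,
\begin{equation}
R_D=0.351,\qquad R_{D^*}=0.271 .
\end{equation}
The 2024 averages are $0.342\pm0.026$ and $0.287\pm0.012$, with correlation $-0.39$.
Using experimental errors only, $\chi^2$ falls from $16.6$ in the SM to $1.8$. The
tensor form factors used in Ref.~\cite{Becirevic} would lower our $R_{D^*}$ by about
$3\%$.

Ref.~\cite{Becirevic} finds this pattern of two couplings consistent with $Z$ decays,
$\tau$ decays, $B\to K\nu\bar\nu$ and LHC searches already at $M_\phi=1.5$ TeV. We
have not repeated that fit.

The other entries of Eq.~(\ref{texture}) are about $0.015$ or smaller. Each quark
couples to a single lepton flavour, so at the matching scale $\phi$ does not induce
$\ell\to\ell'\gamma$ through the down aligned couplings $\lambda_L^\dagger\lambda_L$ or
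through $\lambda_R^\dagger\lambda_R$. The remaining chirality flipping terms are
suppressed by small couplings together with a light quark mass or a CKM angle, except
for the product $\lambda_L^{t\tau}\lambda_R^{t\mu}\approx0.011$, which gives
$\tau\to\mu\gamma$ through a top loop. The bound of Ref.~\cite{BauerNeubert} reads
\begin{equation}
20.7\,(1+1.06\ln\hat M)\,|\lambda_L^{t\tau}\lambda_R^{t\mu}|<0.017\,\hat M^2,
\end{equation}
with $\hat M=M_\phi/{\rm TeV}$. It limits the product to $1.6\times10^{-3}$, so the
simplest choice of $P$ has to be refined.

Any unitary $P$ reproduces the quark masses and the CKM matrix. We therefore take
as our final choice the cyclic permutation that identifies $(u^c_1,u^c_2,u^c_3)$ with
$(t^c,u^c,\pm c^c)$. This exchanges the first and third rows of $\lambda_R$ in
Eq.~(\ref{texture}), so that
\begin{equation}
|\lambda_R^{c\tau}|=0.75,\quad|\lambda_R^{u\mu}|\approx0.015,\quad
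|\lambda_R^{te}|\approx8\times10^{-4}.
\label{final}
\end{equation}
The neutrino masses, unification and $R_{D^{(*)}}$ are unaffected. The top loop now
gives $\tau\to e\gamma$, with $|\lambda_L^{t\tau}\lambda_R^{te}|\approx6\times10^{-4}$.
This is below the bound, which is similar for the two channels.

The same coupling gives $\mu\to e\gamma$ through
$|\lambda_L^{t\mu}\lambda_R^{te}|\approx|V_{ts}|\times0.015\times8\times10^{-4}
\approx5\times10^{-7}$. The top loop rate is
\begin{equation}
{\rm Br}=\frac{3\alpha}{16\pi G_F^2M_\phi^4}\frac{m_t^2}{m_\mu^2}
\Big(\ln\frac{M_\phi^2}{m_t^2}-\frac74\Big)^2|\lambda_L^{t\mu}\lambda_R^{te}|^2 ,
\label{meg}
\end{equation}
or about $6\,|\lambda_L^{t\mu}\lambda_R^{te}|^2$. The limit $1.5\times10^{-13}$
\cite{MEG} requires the product to be below $1.6\times10^{-7}$. It is met by a small
rotation of the lepton basis, $h\to O^ThO$, where $O$ rotates $\mu$ into $\tau$ by an
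angle $\zeta$. This leaves all masses unchanged and shifts $\lambda_L^{t\mu}$ by
$0.75\,\zeta$. With the appropriate sign, $|\zeta|\approx8\times10^{-4}$ cancels
$\lambda_L^{t\mu}$, and an accuracy of $30\%$ is enough.

The opposite helicity amplitude involves $\lambda_R^{t\mu}$, which remains zero. The
rotation gives $|\lambda_R^{c\mu}|\approx6\times10^{-4}$, and
$|\lambda_L^{ce}|\approx2\times10^{-4}$ from CKM mixing, but their product enters with
$m_c$ in place of $m_t$ and is harmless. Eq.~(\ref{inverse}) is simply applied to the
rotated neutrino mass matrix. The decays $\mu\to e\gamma$ and $\tau\to e\gamma$ are thus
sensitive tests of the model.

The other two anomalies that motivated Ref.~\cite{PW} have since gone away. Both
$R_K$ \cite{LHCb} and $(g-2)_\mu$ \cite{WP} now agree with the SM. With muon couplings
of at most $0.015$, the model predicts no visible effect in either.

\section{Discussion and conclusion}
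\label{sec:end}

A TeV scale $(3,1,-1/3)$ leptoquark can explain $R_{D^{(*)}}$ and take part in
generating neutrino masses inside a renormalizable theory with one gauge coupling and
an exactly stable proton. In SU(5), SO(10) and E$_6$ no unbroken symmetry can forbid
its diquark couplings. In trinification baryon number does so, and the cyclic image of
baryon number is a Peccei--Quinn symmetry. That symmetry keeps three lepton doublets
light, and these doublets unify the gauge couplings.

The construction has costs. It uses seven scalar multiplets, and the neutrino loop
needs a second, heavier leptoquark. The light scalar masses are tuned, as in other
non-supersymmetric unified theories. The flavour structure is chosen by hand, including
a mild cancellation in $\mu\to e\gamma$. Unification determines $M_E$ and does not
predict $\alpha_s$. We assume that Planck scale effects respect the global symmetry well
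enough for the axion, and that inflation removes the monopoles and domain walls.

The theory would be ruled out by an observation of proton decay or neutron-antineutron
oscillation. It would also be ruled out by a QCD axion with
${\cal E}/{\cal N}\neq-4/3$.

\end{document}
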